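\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[Degree 1 conic bundles]{A short proof of the unirationality\\
of degree 1 conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a field $k$ of characteristic $\neq 2$ and polynomials
$a_0,\dots,a_3\in k[t]$ of degree at most 2. The equation
$$
y^2=a_3(t)x^3+a_2(t)x^2+a_1(t)x+a_0(t)
\eqno{(*)}
$$
can be read as a family of cubic curves with parameter $t$, or as a family
of conics with parameter $x$. The first family is called {\it nontrivial} if it
contains two nonisomorphic smooth elliptic curves. This note gives short
proofs of the two main results of Koll\'ar and Mella
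\cite[Thms.~1 and 7]{KM17}.

\begin{thm}\label{ell.thm}
If the family $(*)$ is nontrivial, then the surface that it defines in
${\mathbb A}^3_{xyt}$ is unirational over $k$.
\end{thm}

By a {\it conic bundle} we mean a morphism $\pi:S\to\p^1$ from a smooth,
projective, geometrically irreducible surface, each geometric fiber being a
smooth conic or a pair of distinct lines. Singular fibers are counted over
$\bar k$. Having 7 of them is equivalent to having degree $(K_S^2)=1$.
Minimality is not assumed.

\begin{thm}\label{cb.thm}
Let $\pi:S\to\p^1$ be a conic bundle over $k$ with 7 singular fibers.
\begin{enumerate}
\item $S$ is unirational over $k$.
\item If $|k|\geq 17$, then there is a $k$-morphism $\sigma:\p^1\to S$ with
$\deg(\pi\circ\sigma)=8$.
\end{enumerate}
\end{thm}

In \cite{KM17} the second part is stated for $|k|\geq 53$.

We prove Theorem \ref{ell.thm} first, by solving three linear equations in
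three unknowns. The same computation gives a fiber with a smooth $k$-point
in the one case of Theorem \ref{cb.thm} where such a fiber is not evident.
Once there is such a fiber, $\sigma$ is read off from an intersection of two
quadrics in $\p^3$.

\begin{say}[Connection with earlier work]
The only earlier proof that we know is that of \cite{KM17}; see also the survey
\cite{Pro18}. It runs in the opposite direction, from conic bundles to $(*)$.
Minimal conic bundles of degree 1 are divided into three types. The weak
del~Pezzo ones are shown to be unirational by combining Weil restriction with
maps $\Phi_n:\operatorname{Sym}^nS\dashrightarrow S$, which are dominant by
the group law on anticanonical curves. The degree 8 curve comes from the
Bertini involution of a suitable model. The proof below needs no
classification, del~Pezzo surfaces, group law, symmetric powers or Weil
restriction. It neither uses nor reproves the general results on
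fewer than 7 singular fibers collected in \cite[Cor.~8]{KM17}.

Two ideas are adapted from \cite{KM17}. First, our points arise as the last
intersection of $S$ with a section of the ambient $\p^2$-bundle that is
tangent to $S$ at $n$ assigned points. This is a coordinate counterpart of
$\Phi_n$ \cite[Sec.~7]{KM17}, used here for $n=3$ and $n=1$. Second, elementary
transformations are used to improve the model, as in \cite[Sec.~6]{KM17}.
Our way of writing tangency as a congruence is modeled on Kneser's neighboring
lattices \cite{Kne57}. For explicit multi-sections on some conic bundles with
8 singular fibers see \cite{Mes94, CGM25}.

There are two new steps. The first is to perturb a trivial solution of the
tangency conditions, so that a single leading term shows that the resulting
point moves. The second is to remove the sections of self-intersection
$\leq -2$, after which B\'ezout's theorem gives the degree of the
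multi-section.
\end{say}

\section{Unirationality of quadratic families}

\begin{defn}[Multi-sections]\label{ms.defn}
Let $q$ be a ternary quadratic form over $k[x]$ with nonzero discriminant.
We write $b(v,w):=q(v+w)-q(v)-q(w)$.
A {\it rational multi-section} is a nonconstant $\xi\in k(u)$ together with a
$k(u)$-point of the conic obtained from $(q=0)$ by setting $x=\xi$.
Its {\it degree} is $\deg\xi$. This notion depends only on the conic
$(q=0)$ over $k(x)$. If that conic is the generic fiber of a conic bundle
$\pi:S\to\p^1$, a rational multi-section is the same as a morphism
$\sigma:\p^1\to S$ with $\pi\circ\sigma$ nonconstant.

To get one, it suffices to find $v\in k(u)[x]^3$ such that $q(v)$ has a
{\it simple} root $\xi\in k(u)\setminus k$. Indeed, $v(\xi)$ is then a zero of
$q|_{x=\xi}$, and $v(\xi)\neq 0$ since otherwise $(x-\xi)^2$ would divide $q(v)$.
\end{defn}

\begin{lem}[Enriques criterion]\label{enr.lem}
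If $q$ has a rational multi-section over $k$, or over the rational function
field $k(z)$, then the surface $(q=0)\subset{\mathbb A}^1_x\times\p^2$ has
function field contained in a purely transcendental extension $k(u,u')$.
That is, every surface with generic fiber $(q=0)$ is unirational over $k$.
\end{lem}

Proof. The function field in question is that of the conic over $k(x)$.
Given a multi-section over $k$, the base change $x=\xi(u)$ yields a smooth conic
with a $k(u)$-point, and its function field is $k(u,u')$.

Given a multi-section over $k(z)$, substitute $z=u^N$. For $N\gg 1$ this is
injective on polynomials in $k[z,u]$ of bounded degree. So the point stays
nonzero, and the numerator and denominator of $\xi$ stay linearly independent
over $k$. We get a multi-section over $k$. \qed

\begin{prop}\label{key.prop}
Let $k$ be infinite and let $A,B,C\in k[x]$ satisfy $B^2\neq 4AC$ and
$\max\{\deg A,\deg B,\deg C\}=3$. Then
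$$
q(y,s,t):=y^2-As^2-Bst-Ct^2
$$
has a rational multi-section.
\end{prop}

Proof. {\it Step 1. We may assume that $\deg A=3$, $\deg B\leq 2$ and
$B\neq 0$.}

After a linear change of $s,t$, the coefficient of $x^3$ in
$As^2+Bst+Ct^2$ is $\alpha s^2+\gamma t^2$ with $\alpha\neq 0$.
This suffices unless $B=0$. In that case we may assume that $C\notin kA$:
if $C=\mu A$, then $-q/A=s^2-A(y/A)^2+\mu t^2$, so $C$ can be replaced by the
nonzero constant $-\mu$. Now choose $\lambda\in k^*$ with
$\alpha+\gamma\lambda^2\neq 0$ and use the basis
$(1,\lambda),(-\gamma\lambda,\alpha)$ of the $(s,t)$-plane.
The new $A$ is $A+\lambda^2C$ and the new $B$ is
$2\lambda(\alpha C-\gamma A)$, as required.

\medskip
{\it Step 2. A vector $v$ such that $A^2$ divides $q(v)$.}

Let $R$ be the local ring of $k[u]$ at $u=0$. Set
$$
r:=ux^{2-\deg B},\quad n:=1-r^2C,\quad p:=(rB,\ n,\ r^2B),\quad e:=(1,0,0).
$$
Then $q(p)=r^2B^2(1-n-r^2C)-An^2=-An^2$. Hence, for all $c\in R[x]$ and
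$w\in R[x]^3$,
$$
q(cp+Aw)=cA\bigl(b(p,w)-cn^2\bigr)+A^2q(w).
\eqno{(\ref{key.prop}.1)}
$$
For $c=c_0+c_1x+c_2x^2\in R[x]$, let $g(c)\in R[x]^3$ be the quotient in the
coordinatewise division of $cp$ by $A$, and put
$$
v:=cp+A\bigl(e-g(c)\bigr)=Ae+(cp \bmod A).
\eqno{(\ref{key.prop}.2)}
$$
Since $b(p,e)=2rB$, (\ref{key.prop}.1) shows that $A^2$ divides $q(v)$ provided
$$
cn^2+b\bigl(p,g(c)\bigr)\equiv 2rB \pmod A.
\eqno{(\ref{key.prop}.3)}
$$
This is a system of three linear equations over $R$ for $c_0,c_1,c_2$.
At $u=0$ we have $n=1$, $p=(0,1,0)$ and $g(c)=0$, so the matrix of the
system is the identity modulo $u$. Thus there is a unique solution $c$.
As $2rB$ is divisible by $u$ and has degree 2 in $x$, we get
$c\equiv 2rB \pmod{u^2}$. Therefore
$$
v\equiv (A,\ 2rB,\ 0) \pmod{u^2}.
\eqno{(\ref{key.prop}.4)}
$$

{\it Step 3. The remaining root of $q(v)$ is not constant.}

By (\ref{key.prop}.2), the coordinates of $v=(y,s,t)$ have degrees at most
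$3,2,2$ in $x$. So $q(v)$ has degree at most 7, and
$$
q(v)=A^2(\ell_0+\ell_1x)\quad\mbox{with}\quad \ell_0,\ell_1\in R.
$$
At $u=0$ we have $q(v)=A^2$, hence $\ell_0(0)=1$ and $\ell_1(0)=0$.
Only $As^2+Ct^2$ contributes to the $x^7$ term of $q(v)$, and by
(\ref{key.prop}.4)
$$
As^2+Ct^2\equiv 4u^2A\cdot\bigl(x^{2-\deg B}B\bigr)^2 \pmod{u^3}.
$$
The right side has degree exactly 7, so $\ell_1\neq 0$. Thus
$\xi:=-\ell_0/\ell_1$ has a pole at $u=0$ and is not constant.
In particular $A(\xi)\neq 0$, so $\xi$ is a simple root of $q(v)$. \qed

\begin{say}[Proof of Theorem \ref{ell.thm}]
Write the right side of $(*)$ as $A+Bt+Ct^2$ with $A,B,C\in k[x]$. Their maximal
degree is 3, since some member of the family is elliptic.

If $B^2=4AC$, then $A+Bt+Ct^2=h\cdot(f_0+f_1t)^2$ for some $h,f_0,f_1\in k[x]$.
If $f_0,f_1$ are constant, every smooth member is isomorphic to $y^2=h(x)$.
Otherwise $\deg h\leq 1$ and no member is elliptic. Hence $B^2\neq 4AC$.
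Now apply Proposition \ref{key.prop} over $k(z)$, and then
Lemma \ref{enr.lem}. \qed
\end{say}

\begin{rem}[Explicit formulas]
The existence of suitable $k$-points on $(*)$ is the step that is not made
explicit in \cite{KM17}. Here Cramer's rule for (\ref{key.prop}.3) gives a
whole rational curve of $k$-points. As a small check, take $A=C=x^3$ and
$B=x^2+1$. At $u=1$ we get $c=1$, $v=(x^3+x^2+1,\,1,\,x^2+1)$ and
$q(v)=x^6(1-x)$. This gives the point $(x,y,t)=(1,3,2)$.
\end{rem}

\section{The geometry of conic bundles}\label{geom.sec}

In this section $|k|\geq 17$ and $\pi:S\to\p^1$ is a conic bundle with 7
singular fibers that has no section over $k$. A {\it geometric section} is
a section over $\bar k$.

\begin{say}[The quadratic form]\label{form.say}
We use two standard facts. Every vector bundle on $\p^1_k$ is a sum of line
bundles \cite{HM82}. The relative anticanonical map embeds $S$ into the
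bundle $\p(E)$ of lines in a rank 3 vector bundle $E$, as the zero locus of a
quadratic form $q:E\to\OO(m)$; see \cite[Prop.~1.2]{Bea77} or
\cite[Sec.~3]{Pro18}.

Near a singular fiber we can diagonalize $q$ with two unit entries, and the
smoothness of $S$ says that the third entry has a simple zero. So the degree
$3m-2\deg E$ of the discriminant is 7. Thus $m$ is odd, and after twisting $E$
we have
$$
q:E\to\OO(1),\qquad \deg E=-2,\qquad \chi(E)=1,\qquad \chi\bigl(E(1)\bigr)=4.
$$
In particular, either $h^0(E)\geq 2$ or $E\cong\OO\oplus\OO(-1)^2$.

A geometric section $D$ corresponds to a line subbundle $L\subset E_{\bar k}$
on which $q$ vanishes. Since $D$ meets every fiber at a smooth point,
$b$ gives an isomorphism $E_{\bar k}/L^{\perp}\cong L^{-1}(1)$. So
$L^{\perp}/L$ has degree $-3$. The normal bundle of $D$ is the tangent bundle
along the fibers, ${\mathcal Hom}(L,L^{\perp}/L)$. Hence
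$$
(D^2)=-3-\deg L.
\eqno{(\ref{form.say}.1)}
$$

Finally, let $0\neq e\in H^0(E)$. As $\pi$ has no section, $q(e)$ is a nonzero
linear form. It has no double zero, so $e$ vanishes nowhere. Thus $e$
defines a section of $\p(E)$, which meets $S$ in a single $k$-point $P_e$.
Nonproportional $e,e'$ give different points, since otherwise a nontrivial
linear combination of them would have a zero.
\end{say}

Call a fiber {\it split} if it has a smooth $k$-point. A split fiber is
either $\p^1_k$ or a union of two lines defined over $k$.

\begin{lem}\label{split.lem}
There are a split fiber $F$ and a nonzero $e\in H^0(E)$ that does not pass
through a singular point of $F$.
\end{lem}

Proof. If there is a smooth split fiber, any $e$ will do. This covers
finite fields, since $\p^1(k)$ has more than 7 points and every conic over a
finite field has a point. So let $k$ be infinite.

We are also done if some $P_e$ is a smooth point of its fiber. Otherwise there
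are at most 7 points $P_e$, hence $h^0(E)=1$ and
$E\cong\OO\oplus\OO(-1)^2$. Let $e\in H^0(E)$ and $f_1,f_2\in H^0(E(1))$
generate the summands. Since $P_e$ is the singular point of its fiber, the
$b(e,f_i)$ are divisible by the linear form $q(e)$. Replacing $f_i$ by
$f_i-\frac{b(e,f_i)}{2q(e)}\,e$, we get $b(e,f_i)=0$.

Put the zero of $q(e)$ at $x=\infty$. After scaling by a constant,
$$
q(ye+sf_1+tf_2)=y^2-As^2-Bst-Ct^2,
$$
where $A,B,C$ have degree at most 3. One of them has degree 3, since $q$ is
not zero on the fiber at infinity, and $B^2\neq 4AC$, since the generic fiber is
smooth. By Proposition \ref{key.prop}, infinitely many fibers have $k$-points.
Take a smooth one. \qed

\begin{lem}\label{model.lem}
$S$ is $k$-birational over $\p^1$ to a conic bundle with 7 singular fibers
on which every geometric section has self-intersection $\geq -1$.
\end{lem}

Proof. Let $T$ be any conic bundle with at most 7 singular fibers, with a
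smooth split fiber and without sections over $k$. Call a geometric section $D$
{\it negative} if $(D^2)<0$. We claim that some $k$-point on a smooth fiber of
$T$ lies on no negative section.

Let $D\neq D'$ be negative sections, and let $F_1,\dots,F_d$ be the components
of singular fibers that meet $D'$ but not $D$. Then $D-D'-\sum F_i$ has
degree 0 on every component of every fiber, so it is numerically a multiple
of a fiber. Thus $(D-D')^2=-d$, and
$$
2+2(D\cdot D')\leq d\leq 7.
$$
In particular $d>0$, so a negative section is determined by the components
that it meets. Hence there are at most $2^7$ negative sections. This proves
the claim if $k$ is infinite.

The inequality also gives $(D\cdot D')\leq 2$. If $k$ is finite, every
$k$-point of $D$ lies on the Frobenius conjugate of $D$, which differs from $D$.
So each negative section has at most two $k$-points, and each such point is on
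at least two negative sections. This excludes at most 128 points, while the
smooth fibers contain at least $(|k|-6)(|k|+1)\geq 198$. The claim is proved.

Blow up a point as in the claim and contract the birational transform of
its fiber. The new conic bundle again satisfies the assumptions on $T$.
The self-intersection of a section through the point drops by 1, so it stays
$\geq -1$. That of every other section rises by 1. After finitely many
repetitions, all geometric sections have self-intersection $\geq -1$.

By Lemma \ref{split.lem}, $S$ has a split fiber. If it is smooth, apply the
above to $T=S$. Otherwise contract one of its components, apply the above,
and finally blow up one more point given by the claim. \qed

\section{Multi-sections of degree 8}

\begin{say}[Proof of Theorem \ref{cb.thm}]
By Lemma \ref{enr.lem}, part (1) follows from part (2) over $k(z)$.
For (2) it is enough to find a rational multi-section whose degree divides 8,
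since we can precompose it with a self-map of $\p^1$.
So we may assume that $\pi$ has no section over $k$, and replace $S$ by the
model of Lemma \ref{model.lem}. For this model, take $E,q$ as in Paragraph
\ref{form.say} and $F,e$ as in Lemma \ref{split.lem}. Choose the coordinate $x$
so that $F$ lies over $x=0$.

The space $V:=H^0(E(1))$ has dimension at least 4. For $v\in V$ write
$$
q(v)=Q_0(v)+Q_1(v)x+Q_2(v)x^2+Q_3(v)x^3.
$$
The four quadrics $Q_i$ have no common zero in $\p(V)$ over $\bar k$.
Indeed, such a zero would give a subbundle $L$ of degree $\geq -1$ on which $q$
vanishes, hence a section with $(D^2)\leq -2$ by (\ref{form.say}.1).
Therefore $\p(V)=\p^3$, and
$$
\Gamma:=(Q_0=Q_1=0)\subset\p^3
$$
contains no surface. So $\Gamma$ is a curve of degree 4.

We claim that $\Gamma$ contains a curve $\Gamma'$ that is $k$-birational to
$\p^1$. If $h^0(E)\geq 2$, take any line in $\p\bigl(x\cdot H^0(E)\bigr)$.
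Otherwise $E(1)\cong\OO(1)\oplus\OO^2$, so evaluation at $x=0$ maps $V$ onto
the fiber of $E(1)$. By the choice of $e$, the linear form $b(e,\cdot)$ is
nonzero at $x=0$. As $F$ spans the plane, this form is not identically zero on
some component $F'\cong\p^1_k$ of $F$. Lift a parametrization of $F'$ to a
vector $p\in V\otimes k(u)$. Then $Q_0(p)=0$ and
$$
q(p+\lambda xe)\equiv \bigl(Q_1(p)+\lambda\, b(p,e)|_{x=0}\bigr)\,x
\pmod{x^2}.
$$
The right side vanishes for a unique $\lambda\in k(u)$. For this $\lambda$,
the vector $p+\lambda xe$ traces out a curve $\Gamma'\subset\Gamma$ that projects
birationally onto $F'$. This proves the claim.

If $\deg\Gamma'=3$, the rest of $\Gamma$ is a line defined over $k$, and we
take that line as $\Gamma'$ instead. Thus $d:=\deg\Gamma'\in\{1,2,4\}$.
Let $v\in V\otimes k(u)$ parametrize $\Gamma'$ birationally. Then
$$
q(v)=x^2\bigl(Q_2(v)+Q_3(v)x\bigr).
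$$
Since $Q_2,Q_3$ have no common zero on $\Gamma'$, the function
$\xi:=-Q_2(v)/Q_3(v)$ has degree exactly $2d$. It is a simple root of $q(v)$.
By Definition \ref{ms.defn} we get a rational multi-section of degree
2, 4 or 8. \qed
\end{say}

\end{document}
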